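# Exact solutions of the quantum simplicity constraints from the generalized BF-type action for gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact solutions of the quadratic simplicity constraints of the generalized BF-type action for gravity. We prove that, in both signatures, a quantum tetrahedron with four faces of non-zero area can exist for only one correspondence between bivectors and generators, up to scale and Hodge duality. It is the correspondence of Livine and Oriti, which removes the Immirzi parameter. We then solve the resulting Lorentzian constraints, with no assumption of normalizability. For $n$ spacelike faces there are exactly $2^{n-1}-n$ independent solutions, and we give a basis. We also obtain the exact number when spacelike and timelike faces are both present, for generic areas.

## I. Introduction

The Barrett-Crane model [1,2] is obtained from BF theory by imposing the quadratic simplicity constraints as operator equations. In the Euclidean case these equations are well understood: Reisenberger [3] proved that the Barrett-Crane intertwiner is their only solution (see also [4]). In the Lorentzian case Barrett and Crane [2] proposed solutions given by integrals over the hyperboloids of Minkowski space, and these underlie the models of [5,6]. To our knowledge it has not been determined how many of these integrals are independent, or whether other solutions exist.

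The generalized BF-type action of [7] contains the Immirzi parameter. Livine and Oriti [8] showed that a suitable correspondence between bivectors and Lie algebra elements turns its constraints into those of Barrett and Crane. They argued that the direct correspondence gives no Euclidean model, and left its Lorentzian version open. Later models keep the direct correspondence, and with it the Immirzi parameter. They impose the constraints weakly or in linear form [9–12], on the grounds that they are second class. This argument alone does not exclude exact solutions, since the Barrett-Crane constraints also fail to commute.

We show here that the correspondence of [8] is necessary: every inequivalent choice forces all but three faces to have zero area. We then count the Lorentzian solutions for that correspondence. A tetrahedron with spacelike faces has exactly four states, so Reisenberger's uniqueness theorem is replaced in Lorentzian signature by a finite classification. In section VII we discuss what this implies for the Immirzi parameter.

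## II. The generalized action and its quantum constraints

We first recall the setting of [7,8]. The action is

$$
S=\int B^{IJ}\wedge F_{IJ}-\tfrac12\phi_{IJKL}B^{IJ}\wedge B^{KL}+\mu\left(a_1\phi_{IJ}{}^{IJ}+a_2\phi_{IJKL}\epsilon^{IJKL}\right).
$$

The internal Hodge operator satisfies $*^2=\epsilon=s^2$, with $s=1$ in the Euclidean case and $s=i$ in the Lorentzian case. Up to a common factor we write $a_1=2\alpha\beta$ and $2a_2=\alpha^2+\epsilon\beta^2$. As in [8], we exclude the (anti-)selfdual case $\alpha^2=\epsilon\beta^2$.

After discretization, the bivectors of the faces $a=1,\dots,n$ of a 3-cell satisfy

$$
\sum_aB_a=0,\qquad 2a_2\,B_a\cdot *B_b-a_1\,B_a\cdot B_b=0 . \tag{1}
$$

A tetrahedron has $n=4$. For a general polyhedron we also impose (1) on all pairs of faces, since they all lie in one hyperplane.

The linear maps commuting with the adjoint action are spanned by $1$ and $*$. The most general invertible covariant correspondence is therefore

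$$
B=(\alpha'+\epsilon\beta' *)J,\qquad \alpha'^2\neq\epsilon\beta'^2 .
$$

Split the generators of each face into two commuting triples $\vec J_a^{\,\pm}$, with $*=\pm s$ and $[J^i,J^j]=i\epsilon^{ijk}J^k$. Put $G^\pm_{ab}=\vec J^{\,\pm}_a\cdot\vec J^{\,\pm}_b$. Each face carries a representation in which the Casimirs $c_a^\pm=G^\pm_{aa}$ are numbers. Since $2sa_2\pm a_1=s(\alpha\pm\beta/s)^2$, the constraints become

$$
\sum_a\vec J^{\,\pm}_a\,\psi=0,\qquad (G^+_{ab}-\lambda G^-_{ab})\,\psi=0, \tag{2}
$$

where

$$
\lambda=\left(\frac{s\alpha+\beta}{s\alpha-\beta}\cdot\frac{s\alpha'-\beta'}{s\alpha'+\beta'}\right)^2\neq0 .
$$

In the Lorentzian case $\psi$ is any linear functional on the tensor product of the spaces of $SU(2)$-finite vectors. Equivalently, it is an array of components in the canonical basis, with no growth condition.

We have $\lambda=1$ exactly for the choice $(\alpha',\beta')=(\alpha,\beta)$ of [8], up to scale and composition with $*$. The direct choice $B=J$ gives $\lambda\ne1$ whenever the Immirzi parameter $\gamma=\alpha/\beta$ is finite and non-zero.

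We will prove the following statements.

**(A)** *Let $\lambda\neq1$. In either signature, and for any $n$ and any representations, if (2) has a non-zero solution then $c_a^+=c_a^-=0$ for all but at most three faces.*

**(B)** *Let $\lambda=1$ and $n\geq3$, in Lorentzian signature. Let $p\geq1$ faces be spacelike, with representations $(0,\rho_a)$, $\rho_a\geq0$. Let the other $q=n-p$ be timelike, with representations $(j_a,0)$, $j_a$ a positive integer. Put*

$$
D=\begin{cases}2^{n-1}-n& q=0,\\ 2^{p-1}-1& q=1,\\ 2^{p-1}& q\geq2.\end{cases} \tag{3}
$$

*Then (2) has at least $D$ independent solutions. If $q=0$ it has exactly $D$. If $q\geq1$ and all labels except one $\rho_a$ are fixed, it has exactly $D$ for all but finitely many values of that label. Whenever the number is $D$, every solution is an integral over de Sitter space.*

## III. Constraints on the correspondence

To prove (A), let $\psi\ne0$ solve (2) with $\lambda\neq1$, and assume $n\geq4$. We write $G_{ab}$ and $c_a$ for $G^-_{ab}$ and $c_a^-$. Let $W$ be the space obtained by acting on $\psi$ with polynomials in the $G_{ab}$. It consists of invariant states, so $\sum_bG_{ab}=0$ on $W$.

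The main observation is that *every polynomial identity $P(G)=0$ following from the commutation relations holds on $W$ also in the rescaled form $P(\lambda G)=0$.* Here each $c_a$ counts as a variable of degree one.

Indeed, let $\tilde F$ denote a non-commutative polynomial $F$ with its factors in reverse order. Since the $G^+$ commute with the $G^-$, repeated use of (2) gives

$$
\tilde F(G^+)\psi=F(\lambda G)\psi .
$$

The anti-automorphism $\vec J\to-\vec J$ fixes every scalar product, so $\tilde F$ is an identity whenever $F$ is. Taking $F=Pw$, with $w$ any monomial, we get $P(\lambda G)\,w(G)\psi=0$, as claimed.

Now label any four faces $1,2,3,4$, and put

$$
X=G_{12},\quad Y=G_{23},\quad Z=G_{13},\quad U_{abc}=(\vec J_a\times\vec J_b)\cdot\vec J_c=i[G_{ab},G_{bc}] .
$$

The $U_{abc}$ thus have degree two. In appendix A we derive the identities

$$
[X,U_{123}]=i\big(Y(X+c_1)-(X+c_2)Z\big), \tag{4}
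$$

$$
[G_{34},U_{123}]=i\,(G_{13}G_{24}-G_{14}G_{23}), \tag{5}
$$

$$
U_{124}U_{123}=(YX-c_2Z)G_{14}+(ZX-c_1Y)G_{24}+(c_1c_2-X^2)G_{34}-XG_{34}. \tag{6}
$$

In (4) and (5) the left side has degree three and the right side degree two. As $\lambda\ne0,1$, both sides vanish on $W$. Hence every $U_{abc}$ commutes on $W$ with all the scalar products.

Commuting the right side of (4) with $X$ now gives $U_{123}(2X+c_1+c_2)=0$ on $W$. Commuting this with $Y$ gives $U_{123}^2=0$.

The $U_{abc}$ therefore generate a nilpotent ideal in the algebra generated by the $G_{ab}$ on $W$. The quotient is non-zero, commutative and finitely generated. By the Nullstellensatz it has a homomorphism to $\mathbb C$, which we write $G_{ab}\mapsto g_{ab}$.

Apply this homomorphism to (6) and to its rescaled form. The left side goes to zero, so the quadratic and cubic terms vanish separately:

$$
g_{12}g_{34}=0, \tag{7}
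$$

$$
(g_{23}g_{12}-c_2g_{13})g_{14}+(g_{13}g_{12}-c_1g_{23})g_{24}+(c_1c_2-g_{12}^2)g_{34}=0 . \tag{8}
$$

Closure gives in addition $c_a=-\sum_{b\neq a}g_{ab}$.

Join two distinct faces by an edge when $g_{ab}\ne0$. By (7) no two edges are disjoint, so the edges form a triangle or a star. A star cannot have three leaves: with centre 1 and leaves $2,3,4$ we would have $c_2=-g_{12}$, and (8) would read $g_{12}g_{13}g_{14}=0$.

At most three faces therefore meet an edge. All the others have $c_a=0$, and then $c_a^+=\lambda c_a=0$. This proves (A).

## IV. Counting the Lorentzian solutions

From now on $\lambda=1$. We prove here the upper bounds in (B), by keeping only the terms of highest spin in the constraints. This is the method by which traces on a quantized algebra are bounded by Poisson traces [13].

Let $\mathcal Y_l$ be the space of homogeneous harmonic polynomials of degree $l$ in $\xi\in\mathbb R^3$. A simple representation $(j,\rho)$, with $j\rho=0$, acts on $V=\bigoplus_{l\geq j}\mathcal Y_l$. After rescaling each spin component, the standard formulas [14] for rotations and boosts read

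$$
\vec L=\xi\times\partial,\qquad K_iY=[\xi_iY]-\frac{\nu(l)}{2l+1}\,\partial_iY,\qquad \nu(l)=l^2+\rho^2-j^2 . \tag{9}
$$

Here $Y\in\mathcal Y_l$, and $[\xi_iY]\in\mathcal Y_{l+1}$ is the harmonic part of $\xi_iY$. Note that $\nu(l)>0$ for $l>j$, and that $\nu(j)=0$ for a timelike face.

A solution of (2) is an invariant functional $\psi$ on $V_1\otimes\dots\otimes V_n$ which vanishes on the images of the operators

$$
C_{ab}=\vec K_a\cdot\vec L_b+\vec L_a\cdot\vec K_b .
$$

Let face $n$ be spacelike, and put $N=n-1$. The constant $1$ generates $V_n$, so invariance determines $\psi$ from the values $\psi(f\otimes1)$. We may take $f$ in the space $M$ of rotation invariants of $V_1\otimes\dots\otimes V_N$.

On $M$ the operator $\mathcal C=(\vec K_1+\dots+\vec K_N)^2$ is the total Casimir, and so commutes with the $C_{ab}$. Invariance gives

$$
\psi(\mathcal Cf\otimes1)=\psi(f\otimes\vec K^21)=-(1+\rho_n^2)\,\psi(f\otimes1).
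$$

The number of independent solutions is thus at most

$$
\dim\ \mathcal H/(\mathcal C+1+\rho_n^2)\mathcal H,\qquad \mathcal H=M\Big/\sum_{a<b\le N}C_{ab}M . \tag{10}
$$

Grade $M$ by $d=l_1+\dots+l_N$, and identify harmonic polynomials with their restrictions to the complex cone $\xi^2=0$. The part of $K_i$ which raises the degree is then multiplication by $\xi_i$. The leading parts of $C_{ab}$ and $\mathcal C$ are

$$
\delta_{ab}=\xi_a\cdot\vec L_b+\xi_b\cdot\vec L_a,\qquad \Delta=(\xi_1+\dots+\xi_N)^2,
$$

and they also commute. Let $H=M/\sum\delta_{ab}M$. By induction on the degree, homogeneous elements spanning $H/\Delta H$ also span the quotient in (10).

Define the support of a multi-homogeneous element to be the set $S$ of faces with $l_a\geq1$. If $f$ has support $S$, then $\delta_{ab}f$ is zero or has support $S\cup\{a,b\}$. Hence $H=\bigoplus_SH^S$.

A support contains all the timelike faces, and there are no invariants with $|S|=1$. The number of possible supports with $|S|\geq2$ is exactly the number $D$ of (3).

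On $H^S$ the operator $\Delta$ acts as $\Delta_S=(\sum_{a\in S}\xi_a)^2$, plus terms of strictly larger support. In appendix B we prove the following, for all $d$ if $q=0$ and for all large $d$ if $q\geq1$.

**(C)** *Let $|S|\geq2$. If $d$ is even and $d\geq|S|$, then $H^S_d$ is one-dimensional and $\Delta_S$ maps it onto $H^S_{d+2}$. Otherwise $H^S_d=0$.*

Suppose first that $q=0$. Then $H=\mathbb C1\oplus H'$, with $H'=\bigoplus_{|S|\geq2}H^S$. By (C) and downward induction on $|S|$, the space $H'/\Delta H'$ is spanned by the lowest element of each $H^S$, so its dimension is at most $D$.

The constant adds one generator and one relation, $\Delta\cdot1=0$. This relation is non-trivial, because $\Delta\ne0$ in $H_2$ and $\Delta H'$ starts in degree four. Therefore $\dim H/\Delta H\leq D$, which is the required bound for all values of the $\rho_a$.

Suppose now that $q\geq1$. For large $d$, the space $H_d$ has dimension $D$ if $d$ is even and $0$ if $d$ is odd. Moreover $\Delta:H_d\to H_{d+2}$ is onto, being triangular with surjective diagonal blocks. So $\mathcal H$ is a finitely generated module over $\mathbb C[\mathcal C]$.

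The elements of degree at most $d$ span a subspace of $\mathcal H$ of dimension at most $Dd/2+O(1)$. Since $\mathcal C$ raises the degree by at most two, the rank of the module is at most $D$. Its torsion part contributes to (10) for only finitely many values of $\rho_n$, and $\mathcal H$ does not depend on $\rho_n$. This gives the remaining upper bound in (B).

## V. Solutions from de Sitter space

We now show that the de Sitter vertices proposed in [2] supply $D$ independent solutions.

Write the points of the one-sheeted hyperboloid as $x=(\sinh t,\ \xi\cosh t)$, with $\xi\in S^2$, and put $u=\tanh t$. The invariant measure is $\cosh^2t\,dt\,d\xi$. The boosts are $K_i=\xi_i\partial_t+u\nabla_i$, where $\nabla$ is the gradient on the sphere. On $S^2$ we have

$$
\xi_iY=[\xi_iY]+\frac{\partial_iY}{2l+1},\qquad \nabla_iY=\partial_iY-l\,\xi_iY .
$$

Comparing with (9), the map $Y\mapsto\varphi_l(t)Y(\xi)$ intertwines the Lorentz generators when

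$$
\varphi_l'-lu\varphi_l=\varphi_{l+1}\quad(l\geq j),\qquad
\varphi_l'+(l+1)u\varphi_l=-\nu(l)\varphi_{l-1}\quad(l\geq\max(j,1)). \tag{11}
$$

The first equation defines the sequence from $\varphi_j$. The second then propagates from $l$ to $l+1$, because

$$
(\partial_t+(l+2)u)(\partial_t-lu)=(\partial_t-(l-1)u)(\partial_t+(l+1)u)-(2l+1).
$$

Let $\mathcal W$ be the space of solutions of (11).

- For a spacelike face $\mathcal W$ has dimension two, with $\varphi_0=e^{\pm i\rho t}/\cosh t$. At $\rho=0$ the two numerators are replaced by $1$ and $t$.
- For a timelike face $\mathcal W$ has dimension one, with $\varphi_j=(\cosh t)^{-j-1}$.

In all cases $\varphi_l=O((1+|t|)e^{-|t|})$.

For $\varphi\in\mathcal W_1\otimes\dots\otimes\mathcal W_n$ and $l=(l_1,\dots,l_n)$, let $\Phi_l=\cosh^2t\,\prod_a\varphi_{a,l_a}$, extended linearly in $\varphi$. We define

$$
\psi_\varphi(Y_1\otimes\dots\otimes Y_n)=I_0(l)\int_{S^2}Y_1\cdots Y_n\,d\xi,\qquad I_r(l)=\int_{-\infty}^{\infty}u^r\,\Phi_l\,dt . \tag{12}
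$$

For $n\geq3$ these integrals converge, and integration by parts shows that $\psi_\varphi$ is invariant. It solves the simplicity constraints because $\epsilon^{IJKL}(x_I\partial_Jf)(x_K\partial_Lg)=0$ at every point.

The antipodal map acts by $\varphi_l(t)\mapsto(-1)^l\varphi_l(-t)$, and has both eigenvalues $\pm1$ on a spacelike face. The even tensors $\varphi$ therefore form a space of dimension $2^{p-1}$. We have to bound the kernel of $\varphi\mapsto\psi_\varphi$ on this space.

For even $\varphi$, the moment $I_r(l)$ vanishes unless $r+|l|$ is even, where $|l|=\sum l_a$. Let $e_a$ denote the unit multi-indices. Subtracting the two equations (11) gives

$$
-(2l_a+1)I_1(l)=I_0(l+e_a)+\nu_a(l_a)I_0(l-e_a)\qquad(l_a\geq1). \tag{13}
$$

Integrating $(u^r\Phi_l)'$ and using the first equation (11) gives

$$
rI_{r-1}(l)+(2+|l|-r)I_{r+1}(l)+\sum_aI_r(l+e_a)=0 . \tag{14}
$$

Assume $\psi_\varphi=0$, and call $2l_a-|l|$ the excess of $l$ at $a$. If $|l|$ is even and no excess is positive, the Legendre polynomials satisfy $\int\prod P_{l_a}>0$. This follows by iterating their product formula, whose coefficients are positive for every spin allowed by parity and the triangle inequalities. So $I_0(l)=0$ for all such $l$.

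Fix a face $a$. Let $m$ have even excess $x\geq2$ at $a$, and suppose that $I_0$ vanishes at excess $x-2$. For $b\neq a$ put $l=m+e_b$. Equation (13) for $b$ and for $a$, and equation (14) with $r=0$, become

$$
-(2l_b+1)I_1(l)=\nu_b(l_b)I_0(m),
$$

$$
-(2l_a+1)I_1(l)=I_0(l+e_a)=-(2+|l|)I_1(l),
$$

with $\nu_b(l_b)>0$. The second line gives $(x-2)I_1(l)=0$. Hence $I_0(m)=0$ if $x\geq4$.

If $x=2$, these equations make $I_0(m+e_a+e_b)$ a non-zero multiple of $I_0(m)$. Any two multi-indices of excess two at $a$ can be raised to a common one by such steps. So if $I_0$ vanishes at one multi-index of excess two at $a$, it vanishes at every positive excess at $a$.

This single condition is automatic when some face $b\neq a$ is timelike. To see this, choose $l$ of excess one at $a$ with $l_b=j_b$, raising a third spin if needed to have $l_a\geq j_a$. Since $\nu_b(j_b)=0$, equation (13) for $b$ gives $I_1(l)=0$. Equation (13) for $a$ then gives $I_0(l+e_a)=0$.

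There remain $n$ conditions if $q=0$, one if $q=1$, and none if $q\geq2$. When they hold, $I_0$ vanishes identically. Equation (14) then makes all the moments vanish, by induction on $r$. Its coefficient $2+|l|-r$ is zero only when $I_{r+1}(l)$ already vanishes by parity.

Polynomials in $u$ are dense in $C[-1,1]$, so every $\Phi_l$ vanishes. By (11), an element of $\mathcal W_a$ is determined by the numbers $\varphi_l(0)$, and the same then holds for the tensor product. Hence $\varphi=0$.

The kernel thus has dimension at most $n$, $1$ or $0$ in the three cases. The integrals (12) span a space of dimension at least $D$, and the proof of (B) is complete.

## VI. Relationship with the Barrett-Crane intertwiner

Let all faces be spacelike, with $\rho_a>0$. For signs $\sigma=(\sigma_1,\dots,\sigma_n)$, let $\psi_\sigma$ be the integral (12) with $\varphi_{a,0}=e^{i\sigma_a\rho_at}/\cosh t$. The antipodal map gives $\psi_{-\sigma}=\psi_\sigma$, and by (B) the $\psi_\sigma$ span all solutions.

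Call $\sigma$ mixed if each sign occurs at least twice. Up to an overall sign there are $2^{n-1}-n-1$ mixed patterns. The others are $\sigma^0=(+,\dots,+)$ and the patterns $\sigma^a$ with a single minus sign at $a$. Let $\psi_{BC}$ be the usual Barrett-Crane intertwiner, defined by integration over hyperbolic space.

*If $2\rho_a<\sum_b\rho_b$ for every $a$, then $\psi_{BC}$ and the mixed $\psi_\sigma$ form a basis of the solutions. If this inequality fails at $a$, then $\psi_{\sigma^a}$ and the mixed $\psi_\sigma$ form a basis.*

To prove this, put $t=r+i\pi/2$. Then $u=\coth r$, and (11) becomes the intertwining condition on hyperbolic space. Consider the two solutions

$$
\varphi_0^{\rm reg}=\frac{\sin\rho r}{\sinh r},\qquad \varphi_0^{\rm sing}=\frac{\cos\rho r}{\sinh r},\qquad \varphi_l=\sinh^lr\left(\frac1{\sinh r}\partial_r\right)^l\varphi_0 .
$$

The functions $r^{-l}\varphi_l^{\rm reg}$ and $r^{l+1}\varphi_l^{\rm sing}$ are even and analytic for $|{\rm Im}\,r|<\pi$. We need only consider $|l|$ even with no positive excess, since the angular integral vanishes otherwise.

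If all factors are regular, $\Phi_l$ is even in $r$, and its integral over real $r$ gives a fixed non-zero multiple of $\psi_{BC}$. If the factor $a$ alone is singular, $\Phi_l$ is $r^{1+|l|-2l_a}$ times an even analytic function. It is then regular and odd, so its integral vanishes. In both cases the contour can be shifted to real $t$.

Put $\theta_\sigma=\frac\pi2\sum\sigma_a\rho_a$ and $\varepsilon_\sigma=\prod\sigma_a$. Expanding in exponentials, we find, up to the normalization of $\psi_{BC}$,

$$
\psi_{BC}=\sum_\sigma\varepsilon_\sigma e^{\theta_\sigma}\psi_\sigma,\qquad 0=\sum_\sigma\sigma_a\varepsilon_\sigma e^{\theta_\sigma}\psi_\sigma\quad(a=1,\dots,n). \tag{15}
$$

Collect the terms $\sigma$ and $-\sigma$. When $\theta_\sigma>0$, the coefficients of $\psi_\sigma$ in these $n+1$ equations form a non-zero multiple of $(F(\theta_\sigma),\sigma_1,\dots,\sigma_n)$. Here $F=\coth$ for even $n$ and $F=\tanh$ for odd $n$.

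The only linear relation among $\sigma^0,\dots,\sigma^n$ is $\sum_{a\geq1}\sigma^a=(n-2)\sigma^0$. Suppose all the inequalities hold, so that $0<\theta_{\sigma^a}<\theta_{\sigma^0}$. Since $F(\theta)/\theta$ is strictly decreasing,

$$
\sum_{a\geq1}F(\theta_{\sigma^a})>\frac{F(\theta_{\sigma^0})}{\theta_{\sigma^0}}\sum_{a\geq1}\theta_{\sigma^a}=(n-2)F(\theta_{\sigma^0}).
$$

The $n+1$ coefficient vectors are thus independent. Equations (15) then express every unmixed $\psi_\sigma$ through $\psi_{BC}$ and the mixed ones.

If the inequality fails at $a$, the $n$ unmixed patterns other than $\sigma^a$ are independent and have $\theta_\sigma>0$. The last $n$ equations (15) then eliminate them. In either case we are left with $D$ vectors spanning a space of dimension $D$, and so with a basis.

This basis has a simple geometrical meaning. A polyhedron in a spacelike hyperplane requires the polygon inequalities on its areas. In a timelike hyperplane the normals to spacelike faces point to the future or to the past. They can close when there are at least two of each kind, or when a single one has a larger area than all the others together. Away from the borderline $2\rho_a=\sum_b\rho_b$, there is thus exactly one quantum state for each causal type of closed configuration.

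For a tetrahedron obeying the inequalities, the four states are $\psi_{BC}$, $\psi_{++--}$, $\psi_{+-+-}$ and $\psi_{+--+}$. The number four has known counterparts elsewhere. It is the number of Poisson traces on the $D_4$ Kleinian singularity [15], and the rank of the Appell system for the conformal box integral [16].

## VII. Consequences for the Immirzi parameter

The squared area of a face is a linear combination of $c_a^+$ and $c_a^-$. Statement (A) therefore leaves no tetrahedron with four non-zero areas unless $\lambda=1$, in which case $\gamma$ has dropped out of (2). This settles the Lorentzian question raised in [8]. In the Euclidean case, (A) and [3] show that the Barrett-Crane intertwiner is the only such tetrahedron, whatever the correspondence.

The Euclidean statement also needed a new proof. The argument in [8] uses the assertion that $j^+(j^++1)=\lambda j^-(j^-+1)$ has at most one non-trivial solution for $\lambda\neq0,1$. This fails for $\lambda=3$. With $x=2j^++1$ and $y=2j^-+1$ the equation is $x^2-3y^2=-2$, which is preserved by $(x,y)\mapsto(2x+3y,x+2y)$. We obtain the infinite family

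$$
(j^+,j^-)=(2,1),\ (9,5),\ (35,20),\ \dots
$$

The same example shows that the number three in (A) is sharp. The invariant of three copies of $(2,1)$ has $G^\pm_{ab}=-c^\pm/2$ for $a\neq b$, and so solves (2).

Finally, (A) cannot be avoided by reordering the Casimirs, as is done for the diagonal constraint in [9]. The constraints with $a\neq b$ have no ordering ambiguity. Together with closure they imply the diagonal ones, with the standard ordering. A model built from these operators which retains $\gamma$ must therefore relax closure or the cross constraints, as those of [9–12] do.

## VIII. Conclusions

We have shown that exact imposition of the constraints of the generalized action selects the correspondence of Livine and Oriti, in both signatures and for any number $n\geq4$ of faces of non-zero area. In Lorentzian signature the constraints then leave $2^{n-1}-n$ states for $n$ spacelike faces, all given by de Sitter integrals. The usual Lorentzian model keeps one of these states, and so involves a choice beyond the quadratic constraints.

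With timelike faces, our count is exact outside a finite set of values of one area. We have not determined whether extra solutions occur at those values. Cells with only timelike faces, and representations with half-odd $j$, are covered by (A) but not by (B).

## Appendix A: Identities among the scalar products

Relations of this kind are familiar from the Racah algebra [17]. The first commutator below is the volume operator of [4].

Put $\vec A=\vec J_1\times\vec J_2$. The commutation relations give $[X,\vec J_1]=i\vec A=-[X,\vec J_2]$. It follows that

$$
[X,Y]=-iU_{123}=-[X,Z],
$$

$$
[X,\vec A]=i(\vec A\times\vec J_2-\vec J_1\times\vec A)=i\,(\vec J_2X-c_2\vec J_1-X\vec J_1+c_1\vec J_2).
$$

Contracting the last equation with $\vec J_3$ gives (4). In the same way $[G_{34},U_{123}]=i\vec A\cdot(\vec J_3\times\vec J_4)$, which is (5).

For (6) we start from Cramer's identity

$$
\vec J_4\,U_{123}=(\vec J_2\times\vec J_3)G_{14}+(\vec J_3\times\vec J_1)G_{24}+\vec A\,G_{34}.
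$$

It holds for operators because each face occurs once in each term. We contract it on the left with $\vec A$ and use

$$
\vec A\cdot(\vec J_2\times\vec J_3)=YX-c_2Z,\qquad \vec A\cdot(\vec J_3\times\vec J_1)=ZX-c_1Y,
$$

$$
\vec A\cdot\vec A=c_1c_2-J_1^iJ_1^jJ_2^jJ_2^i=c_1c_2-X^2-X .
$$

## Appendix B: The constraints at leading order

We prove statement (C). Number the faces of $S$ from $1$ to $|S|$.

Parametrize each null vector $\xi_a$ quadratically by a spinor $z_a\in\mathbb C^2$. Then $\mathcal Y_l$ becomes the space of homogeneous polynomials of degree $2l$ in $z_a$. Put

$$
\langle ab\rangle=\det(z_a,z_b),\qquad \Lambda_{ab}=z_a\cdot\partial_{z_b}-z_b\cdot\partial_{z_a}.
$$

Up to fixed non-zero constants,

$$
\xi_a\cdot\xi_b=\langle ab\rangle^2,\qquad \xi_a\cdot\vec L_b=\langle ab\rangle\,z_a\cdot\partial_{z_b},\qquad \delta_{ab}f=\Lambda_{ab}\big(\langle ab\rangle f\big). \tag{16}
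$$

The $\Lambda_{ab}$ generate $so(|S|)$.

Call a polynomial admissible if its spins satisfy $l_a\geq j_a$, where $j_a=0$ for spacelike faces. A functional on $H^S_d$ extends, by averaging over rotations, to an invariant functional $T$ on admissible polynomials. We set it to zero outside degree $d$ and support $S$. It then vanishes on $\delta_{ab}f$ for all admissible $f$.

Let $T\neq0$, and let $k\geq1$ be the largest value of $l_1$ at which it is non-zero. Put $m=d-k$.

**Symmetry of the leading term.** For admissible $f$ with $l_1=k$, and $b\neq1$, maximality gives $T(\xi_1\cdot\vec L_bf)=0$. Hence $T(\xi_b\cdot\vec L_1f)=0$.

Let $\eta=\xi_b\times\xi_c$, with $b,c\neq1$. On the same space of polynomials, $T$ also annihilates the images of

$$
\eta\times\vec L_1=\xi_c(\xi_b\cdot\vec L_1)-\xi_b(\xi_c\cdot\vec L_1),\qquad \eta\cdot\vec L_1=\pm[\xi_b\cdot\vec L_1,\ \xi_c\cdot\vec L_1].
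$$

Now

$$
\eta^i\vec L_1^{\,2}=(\eta^iL_1^j-\eta^jL_1^i)L_1^j+(\eta\cdot\vec L_1)L_1^i+[L_1^i,\eta\cdot\vec L_1],
$$

and the last term is $\pm(\eta\times\vec L_1)^i$. Since $\vec L_1^{\,2}=-k(k+1)\neq0$, we conclude that $T(\eta^if)=0$.

At a multi-degree $l$ with $l_1=k$, view $T$ as an invariant tensor with one spin-$k$ index and $m$ vector indices. It is symmetric and traceless in the $l_b$ indices of each face $b\ne1$. Call such a face free if $l_b>j_b$. We have just shown that the tensor is also symmetric under the exchange of indices of two free faces.

**The case $q=0$.** All faces are free, so the tensor is totally symmetric. There are two possibilities.

- All $l_b=1$ for $b\neq1$, so that $m=|S|-1$. The space ${\rm Sym}^m\mathbb C^3$ contains the spins $m,m-2,\dots$ once each. So $d$ is even, $|S|\le d\le2|S|-2$, and the leading term is unique up to scale.
- Some $l_b\geq2$. The tensor is then totally traceless, and has spin $m$. So $k=m=d/2$, and $d\geq2|S|$.

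**The case $q\geq1$, with $d$ large.** Among the multi-degrees with $l_1=k$ at which $T\ne0$, choose $l$ with the most free faces. Invariance gives $m\geq k$, so $m\geq d/2$. For large $d$, some face $c\neq1$ therefore has $l_c\geq2+\max_aj_a$.

Suppose that $b\ne1$ is not free. Then $l+e_b-e_c$ has more free faces than $l$, so $T$ vanishes there. Hence $T(\xi_c\cdot\vec L_bf)=0$ for all $f$ of multi-degree $l-e_c$.

The operator $z_c\cdot\partial_{z_b}$ maps bidegree $(2l_b,2l_c-2)$ onto bidegree $(2l_b-1,2l_c-1)$, since it is an $sl(2)$ raising operator acting on a non-negative weight. By (16), $T$ then annihilates all multiples of $\langle bc\rangle$ of multi-degree $l$. These include the multiples of $\xi_b\times\xi_c$.

The tensor is again totally symmetric and traceless, so $k=m=d/2$.

**Uniqueness.** In all cases $d$ is even, and $k$ is fixed by $d$ and $S$. Since this holds for every non-zero $T$, a functional is determined by its part with $l_1=k$. It remains to treat the cases in which we found $k=m=d/2$.

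The invariants with $l_1=d/2$ are spanned by the monomials

$$
\pi_l=\prod_{b>1}\langle1b\rangle^{2l_b},\qquad l_b\geq\max(j_b,1),\qquad \sum_{b>1}l_b=d/2 .
$$

Take such a monomial $\pi_l$ with $\sum_{b>1} l_b=d/2-1$ instead, and put $h=\langle1b\rangle\langle1c\rangle\pi_l$ for distinct $b,c>1$.

As $h$ is divisible by $\langle1b\rangle^3$, we have $\Lambda_{1c}h=\langle1b\rangle f$. The spins of $f$ are at least $d/2-1$ on face 1, and at least those of $\pi_l$ on the other faces, so $f$ is admissible. By (16), $T(\Lambda_{1b}\Lambda_{1c}h)=0$. The same holds with $b$ and $c$ exchanged.

Since $[\Lambda_{1b},\Lambda_{1c}]=\pm\Lambda_{bc}$, we get $T(\Lambda_{bc}h)=0$, that is,

$$
(2l_c+1)\,T\big(\langle1b\rangle^2\pi_l\big)=(2l_b+1)\,T\big(\langle1c\rangle^2\pi_l\big).
$$

These relations connect all the monomials of degree $d$. Thus $\dim H^S_d\leq1$, and $H_d^S=0$ unless $d$ is even and $d\geq|S|$.

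**Existence.** Write $z_a=(x_a,y_a)$. Let $E(f)$ be the $O(|S|)$-invariant average of $f$ over orthonormal pairs $x,y\in\mathbb R^{|S|}$. By (16), $E$ vanishes on every $\delta_{ab}f$.

It is positive on products of the $\langle ab\rangle^2$. An admissible product of degree $d$ and support $S$ exists for every even $d\geq|S|$ if $q=0$, and for every large even $d$ otherwise. So $\dim H^S_d=1$ for these degrees.

On orthonormal pairs,

$$
\sum_{a<b}\langle ab\rangle^2=|x|^2|y|^2-(x\cdot y)^2=1 .
$$

Hence $E(\Delta_Sf)$ is a fixed non-zero multiple of $E(f)$, and $\Delta_S$ maps $H^S_d$ onto $H^S_{d+2}$. This proves (C).
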